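\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}

\title[Characteristic classes and Weierstrass preparation]{Characteristic
  classes on the moduli spaces of framed sheaves on the plane and
  Weierstrass preparation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\abs}[1]{|#1|}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\set}[1]{\mathbf{#1}}
\newcommand{\sheaf}[1]{\mathcal{#1}}
\newcommand{\vac}{\left|0\right>}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}

\begin{document}

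\begin{abstract}
  Boissi\`ere and Nieper-Wi\ss kirchen expressed the rational
  multiplicative characteristic classes of the Hilbert schemes of points
  on the affine plane through creation operators and the inversion of a
  power series. We extend their theorem to the moduli spaces of framed
  torsion-free sheaves of any rank and any parabolic type, and to any
  complex-oriented cohomology theory, without denominators. The inversion
  of a series is replaced by the Weierstrass preparation of a difference
  operator.

  The formula holds in a family exactly when a certain Euler class
  vanishes. For all other families we give the coefficients as iterated
  residues.

  We deduce closed formulas for the cup product and for the Steenrod,
  Adams and Landweber--Novikov operations. The non-equivariant structure
  constants of the cup product are non-negative integers that do not
  depend on the cohomology theory.
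\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The rational cohomology of the Hilbert schemes $(\set C^2)^{[n]}$, taken
for all $n$ together, is freely generated from a vacuum $\vac$ by the
creation operators $\mathfrak q_n(1)$ of Nakajima (\cite{NAK}) and
Grojnowski (\cite{GRO}). Every characteristic class therefore has an
expansion in these operators. Lehn found it for the total Chern class of
the tautological bundle (\cite{LEH}) and Boissi\`ere for that of the
tangent bundle (\cite{BOI}). Boissi\`ere and Nieper-Wi\ss kirchen then
treated the multiplicative class $\gamma$ of an arbitrary power series $f$
(\cite{BNW1}). With $p_n := (-1)^{n-1}\mathfrak q_n(1)/n$, their two main
results read
\begin{equation}
  \label{eq:bnw}
  \sum_{n \ge 0} \gamma|_{(\set C^2)^{[n]}}
  = \exp\Bigl(\sum_{n \ge 1} a_n p_n\Bigr)\vac,
\end{equation}
where $y = \sum a_n t^n$ is the root of $y - t\,b(y)$. Here $b(y) = f(y)$
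for the tautological bundle and $b(y) = f(y) f(-y)$ for the tangent bundle.

Much of the later work has varied the surface. Further universal
coefficients were found in~\cite{BNW2}, and Nieper-Wi\ss kirchen solved the
problem for non-compact simply-connected surfaces (\cite{NW}). Carlsson and
Okounkov gave a procedure for the Chern classes of the tangent bundle
(\cite{CO}), and G\"ottsche and Mellit evaluated Segre and Verlinde series
(\cite{GM}). On the plane, Koncki and Zielenkiewicz computed the action of
the creation operators on tautological classes in cohomology and $K$-theory
(\cite{KZ}), and Thibon developed a calculus for the rational
characteristic classes (\cite{THI}). These formulas concern sheaves of rank
one.

In this article we keep the plane and vary everything else. The Hilbert
schemes are replaced by the moduli spaces $M_v$ of framed torsion-free
sheaves of any rank with any parabolic structure along a line. Among them
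are the Gieseker spaces $M(r, n)$, the affine Laumon spaces and, up to a
factor $\set C$, the nested Hilbert schemes $(\set C^2)^{[n, n+1]}$.
Rational cohomology is replaced by any complex-oriented theory, such as
integral cohomology, $K$-theory or complex cobordism. Finally, the plane
and the framing may vary over a base, which covers the Borel equivariant
theories.

Our main result is easiest to state for $M(r, n)$. In every theory a
multiplicative class $\gamma$ of the tangent and tautological bundles is
described by a series $b(y)$, and there are creation operators $p_{n,k}$
with $n \ge 1$ and $0 \le k < r$. Let $y^r - \sum a_{n,k} t^n y^k$ be the
Weierstrass polynomial of $y^r - t\,b(y)$. Then
$$\sum_{n \ge 0} \gamma|_{M(r, n)}
= \exp\Bigl(\sum_{n \ge 1}\sum_{k=0}^{r-1} a_{n,k}\, p_{n,k}\Bigr)\vac.$$
The divided powers occurring in the exponential are integral classes, so
the formula makes sense over any ring. For $r = 1$ and rational cohomology
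it is~\eqref{eq:bnw}. In the general case, theorem~\ref{thm:main}, the
monomial $y^r$ becomes the Chern polynomial of the framing and $t$ becomes a
shift operator.

The only hypothesis of that theorem is the vanishing of an Euler class $e$
on the base. It holds over a point, and it holds equivariantly for the
automorphisms of the framing together with the scaling of one coordinate.
We show that it cannot be weakened: if $e \neq 0$, no choice of basis makes
the exponent linear in the creation operators
(proposition~\ref{prop:sharp}). For such families we still determine all
coefficients, though only as iterated residues
(theorem~\ref{thm:universal}). Surfaces other than the plane are not
treated here.

It was observed in~\cite{BNW1} that~\eqref{eq:bnw} determines the cup
product. We turn this observation into an explicit product formula for all
the $M_v$ (theorem~\ref{thm:product}). Over a point it contains no signs and
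does not involve the formal group law. For the cohomology of the Hilbert
schemes, the structure constants are top connection coefficients of the
symmetric groups by Lehn and Sorger (\cite{LS}). Their relation to Lagrange
inversion is due to Macdonald (\cite[I.7, Ex.~24--25]{MAC}, see
also~\cite{GJ}).

Several ideas come from elsewhere. The flag spaces from which we construct
the creation operators, and the shape of the resulting residues, are due to
Negu\c t, who works in equivariant $K$-theory (\cite{NEG1},
and~\cite{NEG2} for affine Laumon spaces). That tautological classes
generate the cohomology is known for Nakajima quiver varieties (\cite{MN}).
We need a specific integral basis in every theory, so we include a proof.
In rank one, the appearance of $q$-Lagrange inversion when one torus
parameter is trivial goes back to Garsia and Haiman (\cite{GH}). In higher
rank, Braverman, Finkelberg and Nakajima meet opers at the same
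specialisation of the $W$-algebra (\cite{BFN}), which suggests using monic
operators as coordinates.

The text is arranged as follows. The second section fixes notation, and the
third introduces the moduli spaces and their characteristic classes. The
fourth constructs the creation operators and compares them with Nakajima's.
The fifth contains the formula for arbitrary families. The main theorem and
its examples are in the sixth section, and products and cohomology
operations in the seventh. The purely algebraic statements are proved in
two appendices.

\section{Notation}

\subsection{Oriented cohomology theories}

Let $E^*$ be a complex-oriented cohomology theory with a graded commutative
product (\cite[Part~II]{ADA}). We use the commutative rings $E(X) :=
\bigoplus_k E^{2k}(X)$. Sum and difference for the formal group law are
written $+_F$ and $-_F$. The series $x -_F x'$ is the product of $x - x'$
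and a unit. All spaces whose cohomology we use have the homotopy type of
finite complexes, so Chern classes are nilpotent and can be substituted
into power series.

For a complex vector bundle $K$ on $X$ we put $P_K(y) := \prod (y - x)$,
the product being over the Chern roots $x$ of $K$. If $\set P(K)$ is the
bundle of quotient lines and $z$ is the first Chern class of the universal
quotient, then
\begin{equation}
  \label{eq:projective}
  E(\set P(K)) = E(X)[z]/(P_K(z)).
\end{equation}

We fix a connected finite polyhedron $S$, the \emph{base}, and put $R :=
E(S)$. The kernel of the restriction $R \to E(\pt)$ is nilpotent. The letter
$A$ denotes a commutative $R$-algebra of coefficients.

\subsection{Colours}

Fix $N \ge 1$. The elements of $I := \set Z/(N)$ are called \emph{colours},
and a \emph{coloured bundle} is an $I$-graded complex vector bundle.
Homomorphisms of coloured bundles are required to preserve colours.

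On $S$ we fix a line bundle $T_1$ of colour $1$, a line bundle $T_2$ of
colour $0$, and a coloured bundle $W = \bigoplus W_i$. Let $r_i \ge 0$ be
the rank of $W_i$, and assume $r := \sum r_i \ge 1$. We write
$$T := T_1 \oplus T_2,\quad T_{12} := T_1 \otimes T_2,\quad
\epsilon_k := c_1(T_k),\quad \epsilon := \epsilon_1 +_F \epsilon_2,\quad
P_i := P_{W_i}.$$

\begin{definition}
  The \emph{Euler class $e \in R$ of the family} is the top Chern class of
  the part of $T$ of colour zero. Thus $e = \epsilon_1\epsilon_2$ for $N =
  1$ and $e = \epsilon_2$ for $N > 1$.
\end{definition}

\subsection{Strings and partitions}

A \emph{string} is a triple $s = (i, n, k)$ with $i \in I$, $n \ge 1$ and $0
\le k < r_i$. Its \emph{colours} are $i, i+1, \dots, i+n-1$, and its
\emph{weight} $\norm s \in \set N_0^I$ counts how often each colour occurs.
Its \emph{degree} is
$$d(s) := k + r_{i+1} + \dots + r_{i+n-1}.$$
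We omit $i$ if $N = 1$, and we write just $n$ if $r = 1$.

Choose a total order on the strings. A \emph{partition} is a non-increasing
finite sequence $\mu = (s_1, \dots, s_\ell)$ of strings. Its length is
$\abs\mu := \ell$. Its weight $\norm\mu$ and its degree $d(\mu)$ are the sums
of those of its strings. For a family $(a_s)$ we put $a^\mu := a_{s_1} \cdots
a_{s_\ell}$.

\subsection{Residues}

Let $Q \in A[y]$ be monic of degree $m$ with nilpotent lower coefficients.
It is a unit in $A((y))$. For $h \in A[[y]]$, let $\partial h$ be the part
of $h/Q$ with non-negative exponents. Then
$$h = \rho(h) + Q\,\partial h$$
is the unique division of $h$ by $Q$ with a remainder $\rho(h)$ of degree
less than $m$. Define $Q^{(k)}$ by $(Q(y) - Q(u))/(y - u) = \sum_k
Q^{(k)}(y) u^k$. Writing $\Res_y$ for the coefficient of $y^{-1}$ and
expanding in powers of $u$, we have
\begin{equation}
  \label{eq:division}
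  \Res_y \frac{h(y)}{Q(y)(y - u)} = (\partial h)(u),\qquad
  \Res_y \frac{h(y) Q^{(k)}(y)}{Q(y)} = [y^k]\rho(h).
\end{equation}
The first equation restates the definition of $\partial$. The second follows
from it and from $\rho(h)(u) = h(u) - Q(u)(\partial h)(u)$. Note that
$Q^{(m-1)} = 1$.

In several variables, $\Res$ is the coefficient of $(z_1 \cdots z_n)^{-1}$
in the ring $A((z_n))\cdots((z_1))$. For $j < l$, the inverse of $z_l - z_j$
is thus expanded in powers of $z_j$. We calculate such residues starting
with $z_n$.

\subsection{Difference operators}

Let $\sheaf F := A[[y]]^I$ and $P := (P_i) \in \sheaf F$. The operators
$\rho$ and $\partial$ act on $\sheaf F$ through division by $P$ in each
component. Let $\sigma$ be the automorphism of $\sheaf F$ given by
$$\sigma(h)_i(y) := h_{i+1}(y +_F \epsilon).$$
The \emph{ring of difference operators} $\sheaf D$ consists of the formal
series $\sum_{n \ge 0} t^n h_n$ with $h_n \in \sheaf F$, multiplied by the
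rule $h\,t = t\,\sigma(h)$.

By proposition~\ref{prop:preparation} in the appendix, for every $L \in P +
t\sheaf D$ there is exactly one $U \in 1 + t\sheaf D$ such that $UL$ has the
form
\begin{equation}
  \label{eq:normal}
  P - \sum_{n \ge 1} t^n a_n,\qquad
  a_n = \Bigl(\sum_{0 \le k < r_i} a_{(i,n,k)}\, y^k\Bigr)_{i \in I}.
\end{equation}

\begin{definition}
  The elements $a_s \in A$, one for each string $s$, are the
  \emph{Weierstrass coefficients of $L$}.
\end{definition}

\section{Characteristic classes}

\subsection{The moduli spaces}

Assume first that $S$ is a point. Let $V$ be a coloured vector space with
dimension vector $v \in \set N_0^I$. Consider the quadruples of homomorphisms
$$B_1: T_1 \otimes V \to V,\quad B_2: T_2 \otimes V \to V,\quad
\imath: W \to V,\quad \jmath: T_{12} \otimes V \to W$$
such that $[B_1, B_2] + \imath\jmath = 0$ and the image of $\imath$ generates
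$V$ under $B_1$ and $B_2$. Let $M_v$ be the quotient of the space of these
quadruples by the free action of $\prod \GL(V_i)$. It carries a tautological
coloured bundle, again denoted by $V$.

For $N = 1$ this is the ADHM description of the smooth variety $M(r, n)$ of
framed torsion-free sheaves on $\set P^2$ (\cite[\S 3]{NY}). In particular
$M(1, n) = (\set C^2)^{[n]}$ with $V = \sheaf O^{[n]}$. In general $M_v$ is
open and closed in the fixed locus of a cyclic group of order $N$ acting on
$M(r, n)$, where $n = \sum v_i$. Hence it is smooth. It is known as a
chainsaw quiver variety, or as a moduli space of framed parabolic sheaves
(see~\cite{FR}).

For an arbitrary base we perform the construction fibrewise. This gives a
fibre bundle $M_v \to S$ with structure group $(\set C^*)^2 \times \prod
\GL(r_i)$. Let $\Theta$ be its vertical tangent bundle. The deformation
complex of a quadruple yields the equation
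\begin{equation}
  \label{eq:tangent}
  \Theta = \Hom(W, V) + \Hom(T_{12} \otimes V, W)
  - \Hom\bigl((1 - T_1)(1 - T_2) \otimes V, V\bigr)
\end{equation}
in $K$-theory.

\begin{remark}
  Our constructions commute with restriction of the base. Taking for $S$
  the finite approximations of a classifying space, one obtains the
  corresponding statements in Borel equivariant $E$-cohomology.
\end{remark}

\begin{lemma}
  \label{lem:betti}
  Let $S$ be a point. Then $H^*(M_v, \set Z)$ is free and concentrated in
  even degrees. Its rank is the number of partitions of weight $v$.
\end{lemma}

\begin{proof}
  A maximal torus of the structure group has finitely many fixed points on
  $M(r, n)$, indexed by $r$-tuples of Young diagrams (\cite[\S 3]{NY}).
  Choose a generic one-parameter subgroup whose weights on $B_1$ and $B_2$
  are positive and much larger than its weights on $W$. It contracts the
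  affine quotient of the ADHM data to a point. Since $M(r, n)$ is projective
  over that quotient, every point of the closed invariant subvariety $M_v$
  has a limit. The Bia\l ynicki-Birula decomposition therefore paves $M_v$
  by affine spaces, one for each fixed point. These cells form a basis of
  Borel--Moore homology, and Poincar\'e duality passes to cohomology.

  To count the fixed points, label the basis vectors of $W$ as $w_{i,k}$
  with $0 \le k < r_i$. The box $(\alpha, \beta)$ in the diagram belonging
  to $w_{i,k}$ stands for the vector $B_1^\alpha B_2^\beta \imath(w_{i,k})$,
  of colour $i + \alpha$. Sending a row of length $m$ of this diagram to
  the string $(i, m, k)$ identifies the fixed points in $M_v$ with the
  partitions of weight $v$.
\end{proof}

\subsection{Multiplicative classes}

Let $z_1, \dots, z_n$ be variables with colours $i_1, \dots, i_n$, where the
colour $i$ occurs $v_i$ times. Let $\Lambda_v \subset R[[z_1, \dots, z_n]]$
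be the ring of series that are symmetric in the variables of each colour.
Substituting the Chern roots of the $V_i$ defines a homomorphism
$$\kappa: \Lambda_v \to E(M_v).$$
It vanishes on all series of sufficiently high order, so it extends to
series with coefficients in $A$, with values in $E(M_v) \otimes_R A$. For $b
\in \sheaf F$ we abbreviate
$$\langle b\rangle := \prod_{j=1}^n b_{i_j}(z_j).$$
We call $b$ \emph{generic} if $b_i = \sum_{d \ge 0} b_{i,d}\, y^d$ with
independent variables $b_{i,d}$. The coefficients of $\langle b\rangle$ with
respect to these variables are the monomial symmetric functions. A linear
form on $\Lambda_v$ that vanishes in high order is therefore determined by
its value on $\langle b\rangle$, which is a polynomial in the $b_{i,d}$.

For a series $f \in A[[x]]$ and a bundle $K$, let $f(K)$ be the product of
the values of $f$ on the Chern roots of $K$.

\begin{definition}
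  A \emph{multiplicative class} $\gamma$ is given by an invertible series $f
  \in A[[x]]$ and arbitrary series $f_i \in A[[x]]$, $i \in I$. Its value on
  $M_v$ is $\gamma|_{M_v} := f(\Theta) \prod_i f_i(V_i)$. Its \emph{symbol}
  is the element $b \in \sheaf F$ with
  $$b_i(y) := f_i(y) \prod_{w} f(y -_F w)
  \prod_{w'} f\bigl(w' -_F (y +_F \epsilon)\bigr),$$
  where $w$ and $w'$ run over the Chern roots of $W_i$ and $W_{i+1}$,
  respectively.
\end{definition}

Let $\sheaf L$ be one of the coloured line bundles $1$, $T_1$, $T_2$,
$T_{12}$. If its colour is $i_l - i_j$, put
$$\Delta_{jl}(\sheaf L) := z_l - (z_j +_F c_1(\sheaf L)),\qquad
f_{jl}(\sheaf L) := f\bigl(z_l -_F (z_j +_F c_1(\sheaf L))\bigr).$$
Otherwise let both expressions be $1$. We set
$$\zeta_{jl} := \frac{\Delta_{jl}(1)\,\Delta_{jl}(T_{12})}
{\Delta_{jl}(T_1)\,\Delta_{jl}(T_2)} \quad (j < l),\qquad
\Phi_{jl} := \frac{f_{jl}(T_1)\, f_{jl}(T_2)}{f_{jl}(1)\, f_{jl}(T_{12})}.$$
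Equation~\eqref{eq:tangent} gives
\begin{equation}
  \label{eq:gamma}
  \gamma|_{M_v} = \kappa\Bigl(\langle b\rangle \prod_{j,l=1}^n \Phi_{jl}\Bigr).
\end{equation}

\begin{lemma}
  \label{lem:euler}
  The elements $\zeta_{jl} - 1$ and $\Phi_{jl} - 1$ are multiples of $e$.
\end{lemma}

\begin{proof}
  Regard $\epsilon_1$ and $\epsilon_2$ as variables. As $T_2$ has colour
  zero, numerator and denominator agree for $\epsilon_2 = 0$. If $N = 1$,
  they also agree for $\epsilon_1 = 0$. So their difference is divisible by
  $e$.
\end{proof}

\section{Creation operators}

\subsection{Flags of quotients}

The following proposition adapts the virtual classes of Negu\c t's flag
spaces (\cite{NEG1}) to our setting.

\begin{proposition}
  \label{prop:flags}
  For every ordering $i_1, \dots, i_n$ of the colours, every $h \in R[[z_1,
  \dots, z_n]]$ and every $x \in \Lambda_v$ with $\kappa(x) = 0$, we have
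  $$\Res \frac{x\, h \prod_{j<l} \zeta_{jl}}
  {\prod_{j=1}^n P_{i_j}(z_j) \prod_{j=1}^{n-1} \Delta_{j,j+1}(T_{12})} = 0.$$
\end{proposition}

\begin{proof}
  We construct spaces $X_l$ carrying coloured bundles $V^l$ and surjections
  $$\pi_l: W \oplus (T \otimes V^l) \to V^l.$$
  Start with $X_0 := S$ and $V^0 := 0$. Let $K_l$ be the part of
  $\ker\pi_{l-1}$ of colour $i_l$, and let $X_l := \set P(K_l)$ with
  universal quotient $L_l$. Push out the extension defined by $\pi_{l-1}$
  along $\ker \pi_{l-1} \to K_l \to L_l$. This gives an extension $0 \to L_l
  \to V^l \to V^{l-1} \to 0$ and a surjection $W \oplus (T \otimes V^{l-1})
  \to V^l$. Composing the latter with the map induced by $V^l \to V^{l-1}$
  defines $\pi_l$.

  Substitute $c_1(L_l)$ for $z_l$. The Whitney formula gives
  $$P_{K_l}(y) = P_{i_l}(y) \prod_{j<l}
  \left.\frac{\Delta_{jl}(T_1)\Delta_{jl}(T_2)}{\Delta_{jl}(1)}
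  \right|_{z_l = y}.$$
  By~\eqref{eq:projective}, the rule $g(z_l) \mapsto \Res_y g(y)/P_{K_l}(y)$
  is a well-defined $E(X_{l-1})$-linear map $E(X_l) \to E(X_{l-1})$. This
  includes the case $K_l = 0$, where $X_l$ is empty and the residue is zero.
  Composing these maps, we find that
  \begin{equation}
    \label{eq:tower}
    \Res\, \frac{g}{\prod_l P_{i_l}(z_l)} \prod_{j<l}
    \frac{\Delta_{jl}(1)}{\Delta_{jl}(T_1)\Delta_{jl}(T_2)} = 0
  \end{equation}
  for every series $g \in R[[z_1, \dots, z_n]]$ that vanishes in $E(X_n)$.

  Write $\pi_n = (\imath, B_1, B_2)$ and $F^j := \ker(V^n \to V^{j-1})$, so
  that $F^j/F^{j+1} = L_j$. By construction, $B_1$ and $B_2$ map $F^j$ to
  $F^{j+1}$. As $\pi_n$ is surjective, it follows that the image of $\imath$
  generates $V^n$. Moreover, $[B_1, B_2]$ is a section of the bundle of
  homomorphisms $T_{12} \otimes V^n \to V^n$ that map each $F^j$ to
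  $F^{j+2}$. This bundle is filtered with quotients $\Hom(T_{12} \otimes
  L_j, L_l)$ for $l \ge j + 2$. Up to a unit, its top Chern class is
  $$\chi := \prod_{l \ge j+2} \Delta_{jl}(T_{12}).$$

  Let $Z \subset X_n$ be the zero locus of the section. The quadruple $(B_1,
  B_2, \imath, 0)$ defines a map $Z \to M_v$ over $S$ that pulls $V$ back to
  $V^n$. Hence $x$ vanishes on $Z$. Both $Z$ and $X_n$ are bundles of
  projective varieties over $S$, so they are Euclidean neighbourhood
  retracts. Therefore $x$ vanishes on an open neighbourhood of $Z$. The
  class $\chi$ vanishes on $X_n \setminus Z$. These two open sets cover
  $X_n$, so $x\chi = 0$ in $E(X_n)$. Now apply~\eqref{eq:tower} to $g = x h
  \chi$.
\end{proof}

For a string $s = (i, n, k)$, put
$$\omega_s(z_1, \dots, z_n) := \frac{P_i^{(k)}(z_1)}
{\prod_{j=1}^n P_{i+j-1}(z_j)
  \prod_{j=1}^{n-1} \bigl(z_{j+1} - (z_j +_F \epsilon)\bigr)}.$$
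Let $\mu = (s_1, \dots, s_\ell)$ be a partition of weight $v$. Divide the
indices of the variables into consecutive blocks $\beta_1, \dots,
\beta_\ell$, coloured like $s_1, \dots, s_\ell$. Let $\omega_\mu$ be the
product of the $\omega_{s_m}$, each taken in the variables of its block. We
define a linear form on $\Lambda_v$ by
$$q_\mu(x) := \Res\Bigl(x\, \omega_\mu \prod_{j<l} \zeta_{jl}\Bigr).$$
It vanishes on $\ker\kappa$ by proposition~\ref{prop:flags}: take for $h$ the
product of the numerators of the $\omega_{s_m}$ and of the factors
$\Delta_{j,j+1}(T_{12})$ between adjacent blocks.

\begin{lemma}
  \label{lem:strings}
  Assume $e = 0$. Let $b \in \sheaf F$, and let $a_s$ be the Weierstrass
  coefficients of $P - tb$. Then $q_\mu(\langle b\rangle) = a^\mu$.
\end{lemma}

\begin{proof}
  By lemma~\ref{lem:euler}, all $\zeta_{jl}$ equal $1$, so the residue is a
  product over the blocks. We may thus assume that $\mu$ is a single string
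  $(i, n, k)$. Put $h_1 := b$ and $h_{m+1} := b\,\sigma(\partial h_m)$. Apply
  the first equation in~\eqref{eq:division} successively to $z_n, \dots,
  z_2$, and then the second one to $z_1$. This gives
  $$q_\mu(\langle b\rangle)
  = \Res_{z_1} \frac{(h_n)_i(z_1)\, P_i^{(k)}(z_1)}{P_i(z_1)}
  = [y^k]\,\rho(h_n)_i.$$
  By~\eqref{eq:recursion}, the right hand side is $a_{(i,n,k)}$.
\end{proof}

\subsection{An integral basis}

\begin{theorem}
  \label{thm:basis}
  The map $\kappa$ is surjective, $E(M_v)$ is a free $R$-module, and the
  forms $q_\mu$ with $\norm\mu = v$ are a basis of its dual.
\end{theorem}

\begin{proof}
  Let $S$ be a point for the moment. Then $\zeta_{jl} = 1$, and $\omega_\mu$
  has integer coefficients and does not depend on $E$. The form $q_\mu$
  vanishes on homogeneous polynomials of degree other than $d(\mu)$.

  Consider ordinary cohomology with coefficients in $\set F_p$. By
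  lemma~\ref{lem:strings} and lemma~\ref{lem:independent} in the appendix,
  the $q_\mu$ are linearly independent forms on the image of $\kappa$. By
  lemma~\ref{lem:betti}, their number is the dimension of $H^*(M_v, \set
  F_p)$. So the theorem holds in this case. As this is true for all primes
  $p$ and $H^*(M_v, \set Z)$ is free of finite rank, the theorem holds for
  integral cohomology. In particular, there are homogeneous symmetric
  polynomials $x_\nu$ with integer coefficients such that $q_\mu(x_\nu) =
  \delta_{\mu\nu}$ and the $\kappa(x_\nu)$ are a basis of $H^*(M_v, \set Z)$.

  Evaluated in complex cobordism, the $x_\nu$ lift this basis. By the
  Atiyah--Hirzebruch spectral sequence, the $\kappa(x_\nu)$ are then a basis
  of $E^*(M_v)$ over $E^*(\pt)$ for every $E$.

  Now let $S$ be arbitrary. By the Leray--Hirsch theorem, the
  $\kappa(x_\nu)$ are a basis of $E(M_v)$ over $R$. The matrix
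  $(q_\mu(x_\nu))$ restricts to the unit matrix at a point of $S$. Since the
  kernel of $R \to E(\pt)$ is nilpotent, the matrix is invertible.
\end{proof}

Put $\set H := \prod_v E(M_v) \otimes_R A$. Consider the divided power
algebra over $A$ on variables $p_s$ indexed by the strings, completed with
respect to the weight. Its monomials are
$$p^{[\mu]} := \prod_s \frac{p_s^{m_s}}{m_s!},$$
where $m_s$ is the multiplicity of $s$ in $\mu$. We identify this algebra
with $\set H$ by sending the $p^{[\mu]}$ to the basis dual to the $q_\mu$, and
we denote these basis vectors by $p^{[\mu]}\vac$. Every element without
constant term has an exponential, namely the sum of its divided powers. The
product of this algebra differs from the cup product.

\begin{definition}
  The operators of multiplication by the $p_s$ on $\set H$ are the
  \emph{creation operators}.
\end{definition}

If $e = 0$, these operators do not depend on the order chosen on the strings.

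\subsection{Comparison with Nakajima's operators}

In this subsection $S$ is a point and $E$ is integral cohomology. The $q_\mu$
are then homology classes.

\begin{proposition}
  \label{prop:nakajima}
  Let $N = 1$. Then $q_{(n, r-1)}$ is the fundamental class of the reduced
  scheme of quotients of $\sheaf O^r$ of length $n$ supported at the origin.
  For $r = 1$ we have $p_n = (-1)^{n-1}\mathfrak q_n(1)/n$ in rational
  cohomology.
\end{proposition}

\begin{proof}
  The punctual Quot scheme is irreducible of dimension $rn - 1$
  (\cite{EL}), and its inclusion into $M(r, n)$ is a homotopy equivalence
  (\cite[\S 3]{NY}). Its class thus generates $H_{2rn-2}(M(r, n), \set Z)
  \simeq \set Z$. By theorem~\ref{thm:basis}, so does $q_{(n, r-1)}$. Both
  are positive on $c_1(V)^{rn-1}$. For the first class this holds because
  $\det V$ is ample on the Quot scheme. For the second it follows from
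  lemma~\ref{lem:strings} and~\eqref{eq:paths}. So the two classes agree.

  Let $r = 1$. Let $C_\mu$ be the variety of subschemes whose lengths at
  $\abs\mu$ given distinct points are the parts of $\mu$. It is a product of
  punctual Hilbert schemes, and $V$ restricts to the sum of their
  tautological bundles. So the integral of $\kappa(\langle b\rangle)$ over
  $C_\mu$ is $a^\mu$, whence $[C_\mu] = q_\mu$. By the Heisenberg relations
  (\cite{NAK}, with the constant from~\cite{ES}), the class $\prod_n
  \mathfrak q_n(1)^{m_n}\vac$ takes the value $\prod_n m_n!\,((-1)^{n-1}
  n)^{m_n}$ on $[C_\mu]$ if the $m_n$ are the multiplicities of $\mu$, and
  zero otherwise. This is the second claim.
\end{proof}

\begin{remark}
  All the $q_\mu$ are represented by smooth toric varieties. For $s = (i, n,
  k)$, start with $\set P^k \subset \set P(W_i)$ and its quotient line
  $L_1$. For $j = 2, \dots, n$, pass to the bundle of quotient lines $L_j$
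  of $W_{i+j-1} \oplus L_{j-1}$. This gives a variety $Y_s$ of dimension
  $d(s)$. For $N = r = 1$ it is a bounded flag manifold (\cite{BR}). By the
  projective bundle formula, $q_\mu(x)$ is the integral of $x$ over $Y_\mu :=
  \prod Y_{s_m}$, where $z_j = c_1(L_j)$.

  To map $Y_\mu$ to $M_v$, put $V := \bigoplus L_j$ and $\jmath := 0$. Let
  $\imath$ and $B_1$ be the tautological maps $W \to L_j$ and $L_{j-1} \to
  L_j$ within each block, and let $B_2$ act on $L_j$ by the scalar $j$. The
  image of $\imath$ generates $V$, and $[B_1, B_2] = -B_1$. So $Y_\mu$ maps
  to the moduli space of solutions of $[B_1, B_2] + \imath\jmath = \lambda
  B_1$ with variable $\lambda \in \set C$. This space is homotopy equivalent
  to $M_v$, as scaling contracts both to the same fibre over the origin of
  their affine quotients. We do not use this description below.
\end{remark}

\section{Universal formulas}

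We can now expand a multiplicative class $\gamma$ with symbol $b$ in an
arbitrary family. For $j < l$, put $\Psi_{jl} :=
\zeta_{jl}\Phi_{jl}\Phi_{lj}$. Given a partition $\mu$ with blocks $\beta_1,
\dots, \beta_\ell$, put
$$\Gamma_m := \prod_{j \in \beta_m} b_{i_j}(z_j)\Phi_{jj}
\prod_{\substack{j, l \in \beta_m\\ j < l}} \Psi_{jl},\qquad
\Gamma_{mm'} := \prod_{j \in \beta_m}\prod_{l \in \beta_{m'}} \Psi_{jl}
\quad (m < m').$$

\begin{theorem}
  \label{thm:universal}
  For every family and every multiplicative class $\gamma$,
  $$\sum_v \gamma|_{M_v}
  = \exp\Bigl(\sum_{\mu \neq \emptyset} \gamma_\mu\, p^{[\mu]}\Bigr)\vac$$
  with
  $$\gamma_\mu = \Res\Bigl(\omega_\mu \prod_m \Gamma_m
  \sum_G \prod_{\{m < m'\} \in G} (\Gamma_{mm'} - 1)\Bigr),$$
  where $G$ runs over the connected simple graphs on $\{1, \dots,
  \abs\mu\}$. The coefficient $\gamma_\mu$ is a multiple of $e^{\abs\mu - 1}$.
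\end{theorem}

\begin{proof}
  By theorem~\ref{thm:basis} and~\eqref{eq:gamma}, the coefficient of
  $p^{[\mu]}\vac$ on the left is
  $$q_\mu(\gamma|_{M_v})
  = \Res\Bigl(\omega_\mu \prod_m \Gamma_m \prod_{m<m'} \Gamma_{mm'}\Bigr).$$
  Write $\Gamma_{mm'} = 1 + (\Gamma_{mm'} - 1)$ and expand the product as a
  sum over all simple graphs. Different components of a graph involve
  disjoint sets of variables, so each residue is a product over the
  components. We obtain the sum, over all set partitions of $\{1, \dots,
  \abs\mu\}$, of the products of the $\gamma_\nu$ for the corresponding
  subsequences $\nu$ of $\mu$. This is the coefficient of $p^{[\mu]}$ in the
  exponential. A connected graph has at least $\abs\mu - 1$ edges, so the
  last claim follows from lemma~\ref{lem:euler}.
\end{proof}

\section{The closed formula}

\subsection{Families with vanishing Euler class}

\begin{theorem}
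  \label{thm:main}
  Assume $e = 0$. Let $\gamma$ be a multiplicative class with symbol $b$, and
  let $a_s$ be the Weierstrass coefficients of the difference operator $P -
  tb$. Then
  $$\sum_v \gamma|_{M_v} = \exp\Bigl(\sum_s a_s\, p_s\Bigr)\vac.$$
  Explicitly, $a_{(i,n,k)}$ is the coefficient of $y^k$ in the $i$-th
  component of $\rho\bigl((b\,\sigma\partial)^{n-1} b\bigr)$.
\end{theorem}

\begin{proof}
  By lemma~\ref{lem:euler}, equation~\eqref{eq:gamma} becomes $\gamma|_{M_v}
  = \kappa(\langle b\rangle)$. By theorem~\ref{thm:basis} and
  lemma~\ref{lem:strings}, this class is $\sum_{\norm\mu = v} a^\mu
  p^{[\mu]}\vac$. The sum over all $v$ is the stated exponential. The explicit
  expression is~\eqref{eq:recursion}.
\end{proof}

Let $S$ be a point and $N = r = 1$. The operator~\eqref{eq:normal} is then $y
- \sum a_n t^n$, so $\sum a_n t^n$ is the root of $y - t\,b(y)$. In view of
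proposition~\ref{prop:nakajima}, we recover~\eqref{eq:bnw}.

The hypothesis of the theorem is necessary, even if one allows a different
basis.

\begin{proposition}
  \label{prop:sharp}
  Let $b$ be generic. Suppose that there are $R$-bases $(\xi_\mu)_{\norm\mu =
  v}$ of the modules $E(M_v)$ and polynomials $\tilde a_s \in R[b_{i,d}]$
  such that $\kappa(\langle b\rangle) = \sum_{\norm\mu = v} \tilde a^\mu
  \xi_\mu$ for all $v$. Then $e = 0$.
\end{proposition}

\begin{proof}
  Identify a linear form on $E(M_v)$ with its value on $\kappa(\langle
  b\rangle)$. By assumption, these values are the $R$-linear combinations of
  the $\tilde a^\mu$ of weight $v$. So the product of a form of weight $v$ and
  one of weight $v'$ is a form of weight $v + v'$. Choose $i$ with $m := r_i
  > 0$, and let $s := (i, 1, m - 1)$ and $v := 2\norm s$. The square of $q_s$
  is the form
  $$x \mapsto \Res \frac{x}{P_i(z_1) P_i(z_2)}$$
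  on $\Lambda_v$, which must therefore vanish on $\ker\kappa$. So does
  $q_{(s,s)}$, whose integrand has the additional factor $\zeta_{12}$.

  Write $\zeta_{12} = 1 + eu/D$, where $D$ is the denominator of
  $\zeta_{12}$ and $u$ is the power series in $z_1, z_2, \epsilon_1,
  \epsilon_2$ given by the proof of lemma~\ref{lem:euler}. Comparing terms of
  lowest order shows that the constant term of $u$ is $-1$ for $N = 1$ and $1$
  for $N > 1$. Subtracting the two forms, we get
  \begin{equation}
    \label{eq:obstruction}
    e \cdot \Res \frac{x\,u}{P_i(z_1) P_i(z_2) D} = 0
    \qquad\text{for all } x \in \ker\kappa.
  \end{equation}

  Put $\tau := 2$ for $N = 1$ and $\tau := 1$ for $N > 1$. Let
  $$x' := (z_1 z_2)^{m-1}(z_1^\tau + z_2^\tau).$$
  With the $x_\nu$ from the proof of theorem~\ref{thm:basis}, choose
  $\lambda_\nu \in R$ such that $x := x' - \sum \lambda_\nu x_\nu$ lies in
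  $\ker\kappa$. Every partition of weight $v$ has degree less than $\deg x' =
  2m - 2 + \tau$. Hence the $\lambda_\nu$ restrict to zero at a point of $S$.
  At that point, the residue in~\eqref{eq:obstruction} becomes
  $$\Res \frac{(z_1^\tau + z_2^\tau)\, u}{z_1 z_2 (z_2 - z_1)^\tau} = \pm 1.$$
  The residue is thus a unit of $R$, and $e = 0$.
\end{proof}

\subsection{The tangent bundle}

In this subsection $S$ is a point. Put $\hat f(y) := f(y) f(-_F y)$, and let
$g = \sum_{n \ge 1} g_n t^n$ be the solution of $g = t \hat f(g)$.

\begin{corollary}
  In every complex-oriented theory,
  $$\sum_{n \ge 0} f(\Theta_{M(r, n)})
  = \exp\Bigl(\sum_{n, k} a_{n,k}\, p_{n,k}\Bigr)\vac,\qquad
  y^r - \sum_{n, k} a_{n,k}\, t^n y^k = \prod_{\tau^r = t} (y - g(\tau)).$$
  The product stands for the norm of $y - g(\tau)$ from $A[[y, \tau]]$ to
  $A[[y, t]]$, where $t = \tau^r$.
\end{corollary}

\begin{proof}
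  The symbol is $\hat f^r$. We have $y - g(\tau) = U \cdot (y - \tau \hat
  f(y))$ with $U \equiv 1$ modulo $\tau$. The norm of $y - \tau\hat f$ is
  $y^r - t\hat f^r$, and the norm of $U$ is $1$ modulo $t$. The norm of $y -
  g(\tau)$ is a monic polynomial of degree $r$ in $y$, so it is the
  operator~\eqref{eq:normal}.
\end{proof}

\begin{example}
  Take the total Chern class in integral cohomology. Then $g = \sum_{n \ge 0}
  (-1)^n C_n t^{2n+1}$ with the Catalan numbers $C_n$. For $r = 2$, the norm
  is $y^2 - g(\tau)^2$, and $g(\tau)^2 = 1 - g(\tau)/\tau$. Hence
  $$\sum_{n \ge 0} c(\Theta_{M(2, n)})
  = \exp\Bigl(\sum_{n \ge 1} (-1)^{n-1} C_n\, p_{n,0}\Bigr)\vac.$$
\end{example}

\begin{example}
  Take $K$-theory with $c_1(L) = L - 1$, and $f(x) = 1 + u(1 + x)$ over $\set
  Z[u, (1+u)^{-1}]$. Then $\hat f(y) = (1 + u)^2 + u y^2/(1 + y)$. The
  exterior powers of the tangent bundles of the Hilbert schemes are therefore
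  given by
  $$\sum_{n, k \ge 0} u^k \bigl[\Lambda^k \Theta_{(\set C^2)^{[n]}}\bigr]
  = \exp\Bigl(\sum_{n \ge 1} g_n p_n\Bigr)\vac,$$
  where $(1 - ut)\, g^2 + (1 - (1 + u)^2 t)\, g = (1 + u)^2 t$.
\end{example}

\begin{example}
  If all $r_i$ equal $1$, the $M_v$ are the affine Laumon spaces. All
  components of the symbol equal $\hat f$, so
  $$\sum_v f(\Theta_{M_v})
  = \exp\Bigl(\sum_{i \in I}\sum_{n \ge 1} g_n\, p_{(i,n,0)}\Bigr)\vac.$$
\end{example}

\begin{example}
  Let $N = 2$, $(r_0, r_1) = (1, 0)$ and $f(0) = 1$. The space $M_v$ consists
  of the ideals $J_0 \oplus x_1 J_1$ of $\set C[x_1, x_2]$, where $J_0$ and
  $J_1$ are ideals of $\set C[x_1^2, x_2]$ of colengths $v_0$ and $v_1$ with
  $x_1^2 J_1 \subset J_0 \subset J_1$. Translation thus identifies
  $M_{(n+1,n)} \times \set C$ with the nested Hilbert scheme $(\set
  C^2)^{[n,n+1]}$.

  Here $P = (y, 1)$ and $b = (f(y), f(-_F y))$. With $\partial$ denoting
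  division by $y$, theorem~\ref{thm:main} gives $a_{2m+1} = ((\hat
  f\partial)^m f)(0)$ and $a_{2m+2} = ((\hat f\partial)^m \hat f)(0)$. Every
  series $h$ satisfies $h(g) = h(0) + t\,(\hat f\partial h)(g)$. Iterating
  this for $h = f$ and $h = \hat f$, we obtain
  $$\sum_{n \ge 0} f(\Theta_{(\set C^2)^{[n,n+1]}})
  = \Bigl(\sum_{m \ge 0} \bigl([t^m] f(g)\bigr)\, p_{2m+1}\Bigr)
  \exp\Bigl(\sum_{m \ge 1} g_m\, p_{2m}\Bigr)\vac.$$
\end{example}

\subsection{Two equivariant examples}

\begin{example}
  Let $N = 1$, let $T_1$ and $T_2$ be trivial and $W$ arbitrary, and assume
  $\set Q \subset A$. The ring $\sheaf D$ is commutative. Divide the equation
  $U(P - tb) = P - \sum t^n a_n$ by $P$, take logarithms, and keep the part
  $(\cdot)_-$ with negative powers of $y$. This gives
  $$P - \sum_{n \ge 1} t^n a_n = P \exp\Bigl(-\sum_{n \ge 1} \frac{t^n}n
  \Bigl(\frac{b^n}{P^n}\Bigr)_-\Bigr).$$
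\end{example}

\begin{example}
  Let $N = r = 1$, and let $W$ and $T_2$ be trivial. Write $[m]$ for the
  $m$-fold formal sum of $\epsilon$. It suffices to calculate the $a_n$ for
  the universal formal group law with $\epsilon$ a variable, where we may
  invert $[1], [2], \dots$. The ring $\sheaf D$ acts on power series in $t$
  by $h \cdot t^m = h([m])\, t^m$. The operator $y - tb$ annihilates $\sum
  \psi_n t^n$ with $\psi_n := \prod_{m=1}^n b([m-1])/[m]$. Hence so does $y -
  \sum t^n a_n$, and
  $$\sum_{n \ge 1} a_n t^n
  = \frac{\sum_{n \ge 1} [n]\,\psi_n t^n}{\sum_{n \ge 0} \psi_n t^n}.$$
  In $K$-theory this is a form of the $q$-Lagrange inversion studied
  in~\cite{GH}.
\end{example}

\section{Products and operations}

\subsection{The cup product}

Assume $e = 0$. Let $a = (a_s)$ and $a' = (a'_s)$ be families in $A$, and
form $a_n, a'_n \in \sheaf F$ as in~\eqref{eq:normal}. For a subset $J = \{j_1
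< \dots < j_l\}$ of $\{1, \dots, n-1\}$, put $j_0 := 0$, $j_{l+1} := n$ and
$$a_J := \prod_{m=0}^l \sigma^{j_m}(a_{j_{m+1} - j_m}).$$
Summing over the pairs of disjoint subsets of $\{1, \dots, n-1\}$, we set
\begin{equation}
  \label{eq:star}
  \Pi_n := \sum_{J \cap J' = \emptyset} a_J\, a'_{J'}
  \prod_{\substack{0 < j < n\\ j \notin J \cup J'}} \sigma^j(P).
\end{equation}

\begin{definition}
  The family $a * a'$ consists of the Weierstrass coefficients of $P -
  \sum_{n \ge 1} t^n \Pi_n$.
\end{definition}

\begin{theorem}
  \label{thm:product}
  The cup product on $\set H$ is given by
  $$\exp\Bigl(\sum_s a_s p_s\Bigr)\vac \cup
  \exp\Bigl(\sum_s a'_s p_s\Bigr)\vac
  = \exp\Bigl(\sum_s (a * a')_s\, p_s\Bigr)\vac.$$
\end{theorem}

\begin{proof}
  It is enough to treat the case that the $a_s$ and $a'_s$ are independent
  variables over $R$. Let $b$ and $b'$ be generic, and substitute for $a$ and
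  $a'$ the Weierstrass coefficients of $P - tb$ and $P - tb'$. This
  substitution is injective. Indeed, it sends the monomials $a^\mu a'^\nu$ to
  the polynomials encoding the forms $q_\mu \otimes q_\nu$, which are
  linearly independent over $R$ by theorem~\ref{thm:basis}. So we may check
  the formula after the substitution.

  By theorem~\ref{thm:main} with $f = 1$, the left hand side is now $\sum_v
  \kappa(\langle b\rangle\langle b'\rangle) = \sum_v \kappa(\langle
  bb'\rangle)$. By lemma~\ref{lem:product} in the appendix, $a * a'$ is the
  family of Weierstrass coefficients of $P - tbb'$. Another application of
  theorem~\ref{thm:main} finishes the proof.
\end{proof}

\begin{corollary}
  Let $S$ be a point. The structure constants of the cup product in the basis
  $p^{[\mu]}\vac$ are given by non-negative integers that do not depend on
  $E$. There is a ring isomorphism
  $$E(M_v) \simeq H^*(M_v, \set Z) \otimes E(\pt)$$
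  that respects the Chern classes of the $V_i$. In particular, the rings
  $K^0(M_v)$ and $H^*(M_v, \set Z)$ are isomorphic.
\end{corollary}

\begin{proof}
  The coefficient of $p^{[\lambda]}\vac$ in $p^{[\mu]}\vac \cup
  p^{[\nu]}\vac$ is the coefficient of $a^\mu a'^\nu$ in $(a * a')^\lambda$.
  Over a point, $P_i = y^{r_i}$ and $\sigma$ only shifts the colours. The
  operators $\rho$ and $\partial$ send powers of $y$ to powers of $y$ or to
  zero. By~\eqref{eq:star} and~\eqref{eq:prepare}, each $(a * a')_s$ is thus
  a polynomial with non-negative integer coefficients, independent of $E$.
  The expansions of the Chern classes of the $V_i$ are independent of $E$ by
  theorem~\ref{thm:main} and~\eqref{eq:paths}.
\end{proof}

\subsection{Cohomology operations}

Let $S$ be a point, and let $\vartheta: E(\cdot) \to E'(\cdot)$ be a natural
ring homomorphism to a second complex-oriented theory. There is a series
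$\theta \in y E'(\pt)[[y]]$ with $\vartheta(c_1(L)) = \theta(c_1(L))$ for all
line bundles $L$. For the total Steenrod power modulo $p$ it is $y + y^p$, and
for the $k$-th Adams operation it is $(1 + y)^k - 1$. The Chern character and
the total Landweber--Novikov operation are further instances.

\begin{theorem}
  Let the $a_s$ be variables, fixed by $\vartheta$. Let $a^\theta_s$ be the
  Weierstrass coefficients of $P - \sum_{n \ge 1} t^n \Pi^\theta_n$, where
  \begin{equation}
    \label{eq:theta}
    (\Pi^\theta_n)_i(y) := (a_n)_i(\theta(y)) \cdot
    \bigl(\theta(y)/y\bigr)^{r_{i+1} + \dots + r_{i+n-1}}.
  \end{equation}
  Then
  $$\vartheta\Bigl(\exp\Bigl(\sum_s a_s p_s\Bigr)\vac\Bigr)
  = \exp\Bigl(\sum_s a^\theta_s p_s\Bigr)\vac.$$
\end{theorem}

\begin{proof}
  As in the proof of theorem~\ref{thm:product}, we may take for $a$ the
  Weierstrass coefficients of $P - tb$ with generic $b$. By the splitting
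  principle, $\vartheta$ maps $\kappa(\langle b\rangle)$ to $\kappa(\langle b
  \circ \theta\rangle)$. Now use theorem~\ref{thm:main} and
  lemma~\ref{lem:substitution} in the appendix.
\end{proof}

\appendix

\section{Weierstrass Preparation Theorem}

\begin{proposition}
  \label{prop:preparation}
  For $L = P - \sum_{n \ge 1} t^n \Pi_n \in \sheaf D$, there is a unique $U
  \in 1 + t\sheaf D$ such that $UL$ has the form~\eqref{eq:normal}. The
  Weierstrass coefficients do not change when $L$ is multiplied from the left
  by an element of $1 + t\sheaf D$.
\end{proposition}

\begin{proof}
  Write $U = \sum t^n u_n$ with $u_0 = 1$. The equation $UL = P - \sum t^n
  a_n$ means
  \begin{equation}
    \label{eq:prepare}
    a_n + P u_n = \sum_{m=1}^n \sigma^m(u_{n-m})\,\Pi_m \qquad (n \ge 1).
  \end{equation}
  Division by $P$ determines $a_n$ and $u_n$ from $u_0, \dots, u_{n-1}$. The
  second statement follows from uniqueness, since $1 + t\sheaf D$ is a group.
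\end{proof}

For $L = P - tb$, the recursion reads
\begin{equation}
  \label{eq:recursion}
  h_n := b\,\sigma(u_{n-1}) = a_n + P u_n,\qquad
  a_n = \rho(h_n),\qquad u_n = \partial h_n.
\end{equation}
Let $S$ be a point and $s = (i, n, k)$. Following the powers of $y$ through
this recursion, we find
\begin{equation}
  \label{eq:paths}
  a_s = \sum b_{i,d_1}\, b_{i+1,d_2} \cdots b_{i+n-1,d_n}.
\end{equation}
The sum runs over all $d_1, \dots, d_n \ge 0$ with sum $d(s)$ such that
$$d_m + \dots + d_n \ge r_{i+m-1} + \dots + r_{i+n-1}
\qquad (2 \le m \le n).$$

\begin{lemma}
  \label{lem:independent}
  The polynomials~\eqref{eq:paths} in the variables $b_{i,d}$ are
  algebraically independent over every field.
\end{lemma}

\begin{proof}
  For a colour $j$, let $\eta(j)$ be the least $m \ge 0$ with $r_{j-m} > 0$.
  Order the variables $b_{j,d}$ first by $d$, then by $\eta(j)$, and break
  the remaining ties arbitrarily. Order the monomials lexicographically,
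  starting from the largest variable.

  Let $s = (i, n, k)$, and put $j := i + n - 1$ and $d := d(s)$. We claim that
  a factor $b_{i+m-1,d_m}$ in~\eqref{eq:paths} is smaller than $b_{j,d}$
  unless $m = n$ and $d_n = d$. This is clear if $d_m < d$. If $d_m = d$ and
  $m < n$, then $d_{m+1} = \dots = d_n = 0$. The inequalities force $r_{i+m} =
  \dots = r_{i+n-1} = 0$, so $\eta(j) = \eta(i+m-1) + n - m$. This proves the
  claim.

  The leading monomial of $a_s$ therefore comes from the sequence $(0, \dots,
  0, d)$. It has coefficient $1$, and its largest variable is $b_{j,d}$. The
  pair $(j, d)$ determines $s$, because for fixed $j$ the degrees belonging
  to different values of $n$ lie in disjoint intervals. Hence the $a^\mu$
  have pairwise different leading monomials.
\end{proof}

\section{Two algebraic identities}

Let $a$ and $a'$ be the families of Weierstrass coefficients of $P - tb$ and
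$P - tb'$. We use the elements $h_n$, $u_n$ from~\eqref{eq:recursion} and
their counterparts $h'_n$, $u'_n$ for $b'$.

\begin{lemma}
  \label{lem:product}
  The family of Weierstrass coefficients of $P - tbb'$ is $a * a'$.
\end{lemma}

\begin{proof}
  Every term of~\eqref{eq:star} begins with the factor $a_{j_1} a'_{j'_1}$.
  Let $H_n$ be the sum obtained from $\Pi_n$ by replacing this factor with
  $h_{j_1} h'_{j'_1}$. Let $U_n$ be the sum obtained by replacing it with
  \begin{equation}
    \label{eq:three}
    a_{j_1} u'_{j'_1} + u_{j_1} a'_{j'_1} + P u_{j_1} u'_{j'_1},
  \end{equation}
  and put $U_0 := 1$. From $h_m = a_m + P u_m$ and $h'_m = a'_m + P u'_m$ we
  get $H_n = \Pi_n + P U_n$.

  We claim that $H_{n+1} = bb'\sigma(U_n)$. For $n = 0$, both sides are
  $bb'$. For $n \ge 1$, a pair $(J, J')$ of disjoint subsets of $\{1, \dots,
  n-1\}$ gives rise to three pairs of disjoint subsets of $\{1, \dots, n\}$:
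  shift both sets by one, and then add the element $1$ to the first set, to
  the second set, or to neither. Every pair arises exactly once in this way.
  The three corresponding terms of $H_{n+1}$ begin with
  $$h_1\,\sigma(a_{j_1})\, h'_{j'_1+1},\qquad
  h_{j_1+1}\, h'_1\,\sigma(a'_{j'_1}),\qquad
  h_{j_1+1}\, h'_{j'_1+1}\,\sigma(P).$$
  Their remaining factors are the images under $\sigma$ of the remaining
  factors of the term for $(J, J')$. By~\eqref{eq:recursion}, the three
  displayed expressions add up to $bb'$ times the image of~\eqref{eq:three}
  under $\sigma$. This proves the claim.

  We have shown that $bb'\sigma(U_{n-1}) = \Pi_n + P U_n$ for all $n \ge 1$,
  that is,
  $$\Bigl(\sum_{n \ge 0} t^n U_n\Bigr)(P - tbb')
  = P - \sum_{n \ge 1} t^n \Pi_n.$$
  The lemma follows from proposition~\ref{prop:preparation}.
\end{proof}

\begin{lemma}
  \label{lem:substitution}
  Let $S$ be a point and $\theta \in yA[[y]]$. The family of Weierstrass
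  coefficients of $P - t\,(b \circ \theta)$ is $a^\theta$.
\end{lemma}

\begin{proof}
  Put $\varphi_i := (\theta(y)/y)^{r_i}$, so that $P \circ \theta =
  P\varphi$. Let
  $$U_n := (u_n \circ \theta)\,\varphi\,\sigma(\varphi) \cdots
  \sigma^{n-1}(\varphi).$$
  Compose~\eqref{eq:recursion} with $\theta$ and multiply by $\sigma(\varphi)
  \cdots \sigma^{n-1}(\varphi)$. With $\Pi_n^\theta$ as in~\eqref{eq:theta},
  this gives
  $$(b \circ \theta)\,\sigma(U_{n-1}) = \Pi^\theta_n + P U_n.$$
  We conclude as in the previous proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADA} J.~F. Adams, \emph{Stable homotopy and generalised homology},
  University of Chicago Press, 1974.

\bibitem{BOI} S.~Boissi\`ere, \emph{Chern classes of the tangent bundle on the
  Hilbert scheme of points on the affine plane}, J. Algebraic Geom.
  \textbf{14} (2005), 761--787.

\bibitem{BNW1} S.~Boissi\`ere and M.~A. Nieper-Wi\ss kirchen, \emph{Universal
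  formulas for characteristic classes on the Hilbert schemes of points on
  surfaces}, arXiv:math/0507470.

\bibitem{BNW2} S.~Boissi\`ere and M.~A. Nieper-Wi\ss kirchen, \emph{Generating
  series in the cohomology of Hilbert schemes of points on surfaces},
  arXiv:math/0610837.

\bibitem{BFN} A.~Braverman, M.~Finkelberg and H.~Nakajima, \emph{Instanton
  moduli spaces and $W$-algebras}, arXiv:1406.2381.

\bibitem{BR} V.~M. Buchstaber and N.~Ray, \emph{Flag manifolds and the
  Landweber--Novikov algebra}, Geom. Topol. \textbf{2} (1998), 79--101.

\bibitem{CO} E.~Carlsson and A.~Okounkov, \emph{Exts and vertex operators},
  arXiv:0801.2565.

\bibitem{EL} G.~Ellingsrud and M.~Lehn, \emph{Irreducibility of the punctual
  quotient scheme of a surface}, Ark. Mat. \textbf{37} (1999), 245--254.

\bibitem{ES} G.~Ellingsrud and S.~A. Str\o mme, \emph{An intersection number
  for the punctual Hilbert scheme of a surface}, Trans. Amer. Math. Soc.
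  \textbf{350} (1998), 2547--2552.

\bibitem{FR} M.~Finkelberg and L.~Rybnikov, \emph{Quantization of Drinfeld
  Zastava in type $A$}, J. Eur. Math. Soc. \textbf{16} (2014), 235--271.

\bibitem{GH} A.~M. Garsia and M.~Haiman, \emph{A remarkable $q,t$-Catalan
  sequence and $q$-Lagrange inversion}, J. Algebraic Combin. \textbf{5}
  (1996), 191--244.

\bibitem{GM} L.~G\"ottsche and A.~Mellit, \emph{Refined Verlinde and Segre
  formula for Hilbert schemes}, arXiv:2210.01059.

\bibitem{GJ} I.~P. Goulden and D.~M. Jackson, \emph{Symmetric functions and
  Macdonald's result for top connexion coefficients in the symmetric group},
  J. Algebra \textbf{166} (1994), 364--378.

\bibitem{GRO} I.~Grojnowski, \emph{Instantons and affine algebras I: the
  Hilbert scheme and vertex operators}, Math. Res. Lett. \textbf{3} (1996),
  275--291.

\bibitem{KZ} J.~Koncki and M.~Zielenkiewicz, \emph{Nakajima's creation
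  operators and the Kirwan map}, arXiv:2304.07241.

\bibitem{LEH} M.~Lehn, \emph{Chern classes of tautological sheaves on Hilbert
  schemes of points on surfaces}, Invent. Math. \textbf{136} (1999),
  157--207.

\bibitem{LS} M.~Lehn and C.~Sorger, \emph{Symmetric groups and the cup product
  on the cohomology of Hilbert schemes}, Duke Math. J. \textbf{110} (2001),
  345--357.

\bibitem{MAC} I.~G. Macdonald, \emph{Symmetric functions and Hall
  polynomials}, second edition, Oxford University Press, 1995.

\bibitem{MN} K.~McGerty and T.~Nevins, \emph{Kirwan surjectivity for quiver
  varieties}, Invent. Math. \textbf{212} (2018), 161--187.

\bibitem{NAK} H.~Nakajima, \emph{Heisenberg algebra and Hilbert schemes of
  points on projective surfaces}, Ann. of Math. \textbf{145} (1997),
  379--388.

\bibitem{NY} H.~Nakajima and K.~Yoshioka, \emph{Lectures on instanton
  counting}, in: Algebraic structures and moduli spaces, CRM Proc. Lecture
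  Notes \textbf{38}, Amer. Math. Soc., 2004, 31--101.

\bibitem{NEG1} A.~Negu\c t, \emph{Moduli of flags of sheaves and their
  $K$-theory}, arXiv:1209.4242.

\bibitem{NEG2} A.~Negu\c t, \emph{Affine Laumon spaces and a conjecture of
  Kuznetsov}, arXiv:1811.01011.

\bibitem{NW} M.~A. Nieper-Wi\ss kirchen, \emph{Characteristic classes of the
  Hilbert schemes of points on non-compact simply-connected surfaces},
  arXiv:0707.3268.

\bibitem{THI} J.-Y. Thibon, \emph{Differential operators for the graded
  Farahat--Higman algebra and the Hilbert scheme of the plane},
  arXiv:2612.09716.

\end{thebibliography}

\end{document}
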